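# Common tidy subgroups for arbitrary groups of automorphisms of totally disconnected groups

Claude

*Autonomous unpublished manuscript*

ABSTRACT. A group $\mathfrak H$ of automorphisms of a totally disconnected locally compact group is *flat* if one compact open subgroup is tidy for all of its elements. Theorems of Willis and of Shalom and Willis characterise flatness when $\mathfrak H$ is finitely generated. It is characterised here for every $\mathfrak H$. Given a compact open subgroup $U$, the group $\mathfrak H$ is flat if and only if its elements have tidy subgroups uniformly commensurable with $U$, and if and only if $[\alpha(U):\alpha(U)\cap U]$ always divides a fixed multiple of the scale $s(\alpha)$. If the index is only bounded by a multiple of the scale, then flatness can fail, but the multiple can be brought arbitrarily close to $1$ by changing $U$. The theorem on commuting automorphisms is extended to allow a flat group of any rank among the generators.

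## 1. Introduction

Throughout, $G$ is a totally disconnected locally compact group and $\mathcal B(G)$ is the set of its compact open subgroups. For $\alpha$ in $\mathrm{Aut}(G)$, the least value of $[\alpha V:\alpha V\cap V]$ with $V\in\mathcal B(G)$ is the *scale* $s(\alpha)$. The rational number

$$q_V(\alpha):=\frac{[\alpha V:\alpha V\cap V]}{s(\alpha)}\ \ge 1$$

will be called the *defect* of $V$ at $\alpha$, and $V$ is *tidy* for $\alpha$ when the defect is $1$. Put $V_\pm=\bigcap_{n\ge0}\alpha^{\pm n}V$ and $V_0=V_+\cap V_-$. By [10, 11], tidiness is equivalent to the conditions

**T1:** $V=V_+V_-$; and

**T2:** $\bigcup_{n\ge0}\alpha^nV_+$ is closed.

A group $\mathfrak H\le\mathrm{Aut}(G)$ is *flat* if some $V$ is tidy for all of its elements, and *bounded* if some $V$ is invariant under all of them.

Willis [12] proved that finitely generated abelian groups are flat. He also proved that a flat group is free abelian modulo the stabiliser of a tidy subgroup; the rank of this quotient is the *rank* of the flat group. Shalom and Willis [9] showed that every extension of a bounded group by a finitely generated nilpotent group is flat. A finitely generated group is therefore flat exactly when its commutator subgroup is bounded. Geometric criteria are given in [1], and the structure of flat groups is developed further in [7, 14]. The criteria in [1, 9, 12] produce flat groups of finite rank, and [12, Example 5.7] shows that infinitely generated abelian groups need not be flat.

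The present paper gives necessary and sufficient conditions for flatness with no hypothesis on $G$ or $\mathfrak H$. The main result, Theorem 6.3, includes the following statement.

*If each element of $\mathfrak H$ has a tidy subgroup, depending on the element, and these subgroups are uniformly commensurable, then a single subgroup is tidy for all of $\mathfrak H$.*

When the scale is identically $1$ this is the theorem of Schlichting [8] and of Bergman and Lenstra [4]. Theorem 6.3 also shows that a group with bounded commutator subgroup is flat if it is generated by a flat subgroup of any rank and finitely many further elements. Corollary 6.4 correspondingly replaces the bounded normal subgroup in the Shalom–Willis theorem by an arbitrary flat one.

It is natural to expect that a bound on the defect should already imply flatness. Theorem 6.2 shows that this holds approximately: for every $\mathfrak H$,

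$$\inf_{V\in\mathcal B(G)}\ \sup_{\alpha\in\mathfrak H}\ q_V(\alpha)\ \in\ \{1,\infty\}. \tag{1}$$

When the infimum is $1$ it is attained if $G$ is locally pronilpotent, but an adelic example shows that it is not attained in general. Two more examples show that only one flat subgroup of infinite rank can be allowed among the generators, and that there is no quantitative version of the main result.

The proofs use limits of compact open subgroups, described in §2. The problem is reduced to an action of an abelian group in §3. In §4 the defect is made small on a subgroup with finitely generated quotient. The remaining directions are dealt with in §6, by means of a factoring of the defect found in §5.

The following published results are used. Here $\iota_x$ is conjugation by $x$, and $C_\pm=\{x\in G:\alpha^{\mp n}(x)\to e\text{ as }n\to\infty\}$. In **F1**–**F3**, $V$ is tidy for $\alpha$.

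**F1:** The scale is invariant under conjugation, $s(\alpha^n)=s(\alpha)^n$ for $n\ge0$, and $s(\alpha)/s(\alpha^{-1})$ is the module of $\alpha$. Also $s(\alpha)=[\alpha V_+:V_+]$, and $s(\iota_x\alpha)=s(\alpha)$ for $x\in V$. See [10]; the last claim is its Theorem 3, applied in $G\rtimes\langle\alpha\rangle$.

**F2:** $V$ is tidy for all powers of $\alpha$, and $V\cap\alpha^nV=\bigcap_{j=0}^n\alpha^jV$ for $n\ge 0$. The intersection of two subgroups tidy for $\alpha$ is tidy. An element of $V$ with relatively compact forward (backward) orbit lies in $V_-$ (in $V_+$). See [10] and [12, Lemma 2.6].

**F3:** $V_0$ normalises $C_\pm$, and $V_\pm=(V\cap C_\pm)V_0$. See [2, Proposition 3.16] and [5].

**F4:** The intersection, $\mathrm{nub}(\alpha)$, of all subgroups tidy for $\alpha$ has no proper relatively open $\alpha$-invariant subgroup. Let $W\in\mathcal B(G)$ contain $\mathrm{nub}(\alpha)$. Then $W$ is tidy if it satisfies **T1**, and $\bigcap_{j=0}^k\alpha^jW$ is tidy for some $k\ge1$. See [13, §4].

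**F5:** For a compact subgroup $K$ and $W\in\mathcal B(G)$, the set
$$J_K(W):=\{w\in W: lwl^{-1}\in WK\text{ for all }l\in K\}\,K$$
is a compact open subgroup. It is tidy for $\alpha$ if $W$ is and $\alpha K=K$. See [12, Theorem 3.3].

**F6:** If $\sup_{\alpha\in\mathfrak H}[\alpha W:\alpha W\cap W]<\infty$ for some $W\in\mathcal B(G)$, then $\mathfrak H$ is bounded. See [8, 4] and [3, Proposition 5].

**F7:** If $\mathfrak H$ has a bounded normal subgroup with finitely generated nilpotent quotient, then it is flat [9, §4]. In that case there are finitely many homomorphisms $\rho_j:\mathfrak H\to\mathbf Z$ and integers $t_j\ge2$ with $s(\alpha)=\prod_jt_j^{\max(\rho_j(\alpha),0)}$. See [12, §6] and [9, Theorem 2.6].

In particular, the finitely generated case is used and is not reproved.

## 2. Limits of Compact Open Subgroups

For commensurable subgroups $P$ and $Q$ put $d(P,Q)=\log([P:P\cap Q][Q:P\cap Q])$. This is a metric on each commensurability class, studied on $\mathcal B(G)$ in [3]. Distinct points are at distance at least $\log2$.

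Let $m$ be a left Haar measure. Since $m(PQ)=m(P)m(Q)/m(P\cap Q)$ for compact open subgroups, all $X,Y,V\in\mathcal B(G)$ satisfy

$$d(X,V)+d(V,Y)-d(X,Y)=2\log[X\cap Y:X\cap Y\cap V]+2\log\frac{m(V)}{m((X\cap V)(Y\cap V))}. \tag{2}$$

Both terms on the right are non-negative. Hence $X\cap Y\le V$ whenever the left side is less than $2\log2$.

Put $\|\alpha\|=\log(s(\alpha)s(\alpha^{-1}))$ and $\delta_V=2\log q_V$. By **F1** and **F2**, for every $V\in\mathcal B(G)$,

$$\delta_V(\alpha)=d(\alpha V,V)-\|\alpha\|\qquad\text{and}\qquad\|\alpha\|=\lim_{n\to\infty}\tfrac1n d(\alpha^nV,V). \tag{3}$$

The second equation is a form of Möller's formula for the scale [6].

**Lemma 2.1.** *For each $R$ there is a finite set which contains $q_V(\alpha)/q_U(\alpha)$ whenever $d(U,V)\le R$ and $\alpha\in\mathrm{Aut}(G)$.*

**Proof.** By comparing both groups with $U\cap V$ we may suppose that $V\le U$, with index $n\le e^R$. The ratio is then $k/n$, where $k=[\alpha U\cap U:\alpha V\cap V]\le n^2$. □

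The closed subgroups of $G$ form a compact Hausdorff space in the Chabauty topology, and automorphisms act on it by homeomorphisms. A net $P_i$ converges to $L$ when each compact open subset of $G$ that meets $L$ eventually meets $P_i$, and each that misses $L$ eventually misses $P_i$. Part (ii) of the next lemma is an analogue of the Opial property of weak\* convergence in $\ell^1$.

**Lemma 2.2.** *Suppose that $P_i\to L$ and $Q_i\to M$.*

(i). *$[L:L\cap M]\le\liminf\,[P_i:P_i\cap Q_i]$.*

(ii). *If $P_i$, $L$ and $U$ are in $\mathcal B(G)$, then eventually $d(P_i,U)=d(P_i,L)+d(L,U)$.*

**Proof.** (i) Let $x_1,\dots,x_n\in L$ lie in distinct left cosets of $M$. Choose $O\in\mathcal B(G)$ so that $Ox_j^{-1}x_kO$ misses $M$ whenever $j\ne k$. Eventually $Q_i$ misses these sets and $P_i$ meets each $x_jO$. Then $[P_i:P_i\cap Q_i]\ge n$.

(ii) Eventually $P_i$ misses $U\setminus L$ and meets every coset of $L\cap U$ in $L$. Then $P_i\cap U\le L$ and $(P_i\cap L)(U\cap L)=L$, and (2) applies. □

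## 3. Commutators in Groups with Bounded Defect

Willis showed that the commutator subgroup of a flat group is bounded [12, Theorem 4.15]. Bounded defect is enough for this conclusion. As in his argument, the scale is recognised as a value of a modular function.

**Proposition 3.1.** *If $q_U$ is bounded on $\mathfrak H$ for some $U\in\mathcal B(G)$, then $[\mathfrak H,\mathfrak H]$ is bounded.*

**Proof.** Let $\alpha\in[\mathfrak H,\mathfrak H]$, let $V$ be tidy for $\alpha$, and let $L$ be a cluster point of the sequence $(\alpha^nV)_{n\ge0}$. By **F2**, $\alpha^nV\cap V$ decreases to $V_+$, so $L\cap V=V_+$. For $\beta\in\mathfrak H$,
$$d(\beta\alpha^nV,\alpha^nV)=\|\beta\|+\delta_V(\alpha^{-n}\beta\alpha^n),$$
which is bounded in $n$ by Lemma 2.1. Lemma 2.2(i) shows that $\beta L$ is commensurable with $L$. Hence $\beta V_+$ is commensurable with $V_+$, and
$$\beta\mapsto[\beta V_+:\beta V_+\cap V_+]\,/\,[V_+:\beta V_+\cap V_+]$$
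is a homomorphism $\mathfrak H\to\mathbf Q^+$. Its value at $\alpha$ is $s(\alpha)$, and so $s(\alpha)=1$. Thus $[\alpha U:\alpha U\cap U]=q_U(\alpha)$ on $[\mathfrak H,\mathfrak H]$, and **F6** applies. □

**Notation 3.2.** From here to the end of Proposition 6.1, $\mathfrak D$ is a bounded subgroup of $\mathfrak H$ containing $[\mathfrak H,\mathfrak H]$, and $A=\mathfrak H/\mathfrak D$. Let $\mathcal X$ be the set of $\mathfrak D$-invariant members of $\mathcal B(G)$.

The abelian group $A$ acts on $\mathcal X$ and on its Chabauty closure. By (3), $\|\cdot\|$ and $\delta_V$, for $V\in\mathcal X$, may be regarded as functions on $A$, and $\delta_{aV}=\delta_V$ for $a\in A$. Put $c(V)=\sup_A\delta_V$.

For $E\subseteq A$, let $\mathcal X_E$ consist of the members of $\mathcal X$ that are tidy for every element of $E$. This set is $A$-invariant and closed under finite intersections. If $E$ is a finitely generated subgroup, then **F7**, applied to its preimage in $\mathfrak H$, shows that $\mathcal X_E\neq\emptyset$ and that

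$$\|a\|=\sum_j|\rho_j(a)|\log t_j\qquad(a\in E), \tag{4}$$

with finitely many homomorphisms $\rho_j:E\to\mathbf Z$ and integers $t_j\ge2$.

Call a subgroup $B\le A$ *large* if $A/B$ is finitely generated. The intersection of two large subgroups is large.

**Lemma 3.3.** *For each finitely generated $F\le A$ there is a large subgroup $B$ such that $\|ab\|=\|a\|+\|b\|$ for all $a\in F$ and $b\in B$.*

**Proof.** Let $E\ge F$ be finitely generated. Evaluating (4) at generators of $F$ shows that the number of $\rho_j$ which do not vanish on $F$ has a bound $r$ independent of $E$. List these, adding zeros if necessary, to obtain a homomorphism $\rho^E:E\to\mathbf Z^r$.

The coordinates of $\rho^E(b)$ are at most $\|b\|/\log2$ in absolute value. By Tychonoff's theorem, as $E$ increases, a subnet of the $\rho^E$ converges pointwise to a homomorphism $A\to\mathbf Z^r$. Let $B$ be its kernel. For $b\in B$ there is $E$ containing $b$ with $\rho^E(b)=0$. For this $E$, each $\rho_j$ vanishes either on $F$ or at $b$, and the claim follows from (4). □

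## 4. Localising the Defect

It is assumed in this section that $c(V)$ is finite for one, and hence every, $V\in\mathcal X$. The aim is to find a subgroup for which almost all of the defect is absent from a large subgroup of $A$.

**Proposition 4.1.** *There is $Z\in\mathcal X$ with the following property: for each $a\in A$ there is a large subgroup $B$ such that $\delta_Z(ab)=\delta_Z(a)+\delta_Z(b)$ for all $b\in B$.*

Two lemmas are needed. Let $\Omega$ be the set of ultrafilters on $A$ which contain every large subgroup. For $\omega\in\Omega$ and $V\in\mathcal X$ put $\omega V=\lim_{b\to\omega}bV$.

**Lemma 4.2.** *$\omega V$ belongs to $\mathcal X$.*

**Proof.** The group $L=\omega V$ is closed and $\mathfrak D$-invariant. Write $c=c(V)$. For each $b\in A$, Lemma 3.3 shows that $\omega$-almost all $g$ satisfy $\|b^{-1}g\|=\|b\|+\|g\|$. For these $g$,
$$d(gV,V)+d(V,bV)-d(gV,bV)\le2c,$$
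and so, by (2),

$$m\big((gV\cap V)(bV\cap V)\big)\ge e^{-c}m(V)\quad\text{and}\quad[gV\cap bV:gV\cap bV\cap V]\le e^c. \tag{5}$$

Let $O$ be an open subgroup with $L\cap V\le O\le V$. Then $bV\cap V\le O$ for $\omega$-almost all $b$. Choosing first $b$ and then $g$ with this property, (5) gives $[V:O]\le e^c$. Since $L\cap V$ is the intersection of all such $O$, it is open.

Let $x_1,\dots,x_n\in L$ lie in distinct left cosets of $V$. Choose $b$ so that each set $bV\cap x_j(L\cap V)$ is non-empty. These are compact open subsets of $G$ contained in $L$, so $gV$ meets all of them for $\omega$-almost all $g$. Then (5) gives $n\le e^c$. Hence $L$ is compact. □

We may now define the real number $r(\omega,V)=\lim_{b\to\omega}\big(d(bV,\omega V)-\|b\|\big)$.

**Lemma 4.3.** *For $V\in\mathcal X$, $\omega,\omega'\in\Omega$ and $a\in A$,*
$$0\le 2r(\omega,V)\le c(V)-c(\omega V)\qquad\text{and}\qquad d(a\,\omega V,\omega'V)\le\|a\|+c(V).$$

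**Proof.** Apply Lemma 2.2(ii) twice to $d(abV,gV)$, and Lemma 3.3 twice to $\|abg^{-1}\|$. This gives
$$\lim_{b\to\omega}\lim_{g\to\omega'}\delta_V(abg^{-1})=r(\omega,V)+r(\omega',V)+d(a\,\omega V,\omega'V)-\|a\|.$$
The left side lies in $[0,c(V)]$. Taking $\omega'=\omega$ and $a=1$ shows that $r(\omega,V)\ge0$. Taking $\omega'=\omega$ and the supremum over $a$ gives the upper bound for $r$. The last inequality follows because $r\ge0$. □

**Proof of Proposition 4.1.** Choose $V\in\mathcal X$ with $c(V)<\inf_{\mathcal X}c+\log2$. The set
$$\mathcal M=\{\omega V:\omega\in\Omega\}=\bigcap_{B\text{ large}}\overline{\{bV:b\in B\}}$$
is a non-empty compact subset of $\mathcal X$. Each set in the intersection is closed and invariant under the corresponding $B$, so every $\omega\in\Omega$ maps $\mathcal M$ into itself. By Lemma 4.3, each $W\in\mathcal M$ satisfies $c(W)\le c(V)$, and hence

$$r(\omega,W)<\log2\qquad(\omega\in\Omega). \tag{6}$$

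We first show that $\mathcal M$ is finite. Otherwise there is a convergent net $W_i\to W$ in $\mathcal M$ with all $W_i\ne W$. Given $a\in A$, Lemma 2.2(ii) allows us to choose $i$ and then $j$ so that
$$d(aW_i,W_j)=d(W_i,W)+d(aW,W)+d(W,W_j).$$
The left side is at most $\|a\|+c(V)$ by Lemma 4.3. Hence $c(W)\le c(V)-2\log2$, contrary to the choice of $V$.

Next, each $\omega$ permutes $\mathcal M$. Let $\check\omega\in\Omega$ be the image of $\omega$ under inversion. For $W\in\mathcal M$ put $W'=\omega W$ and $W''=\check\omega W'$. By Lemma 2.2(ii), for $\omega$-almost all $b$,
$$d(bW,W')=d(W,b^{-1}W')=d(W,W'')+d(W'',b^{-1}W').$$
Therefore $r(\omega,W)=d(W,W'')+r(\check\omega,W')$, and (6) forces $W''=W$. Thus $\omega$ is injective on $\mathcal M$.

Let $Z\in\mathcal X$ be the intersection of the members of $\mathcal M$, and let $\omega\in\Omega$. Since $\omega Z\le\omega W$ for each $W\in\mathcal M$, we have $\omega Z\le Z$. Choose $W\in\mathcal M$ with $[\omega W:Z]$ maximal. By Lemma 2.2(i),
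$$[\omega W:\omega Z]\le[W:Z]\le[\omega W:Z].$$
Hence $\omega Z=Z$.

Finally, fix $a\in A$. For every $\omega\in\Omega$ and $\omega$-almost all $b$, Lemmas 2.2(ii) and 3.3 give
$$d(bZ,a^{-1}Z)=d(bZ,Z)+d(Z,a^{-1}Z)\quad\text{and}\quad\|ab\|=\|a\|+\|b\|.$$
So the set of $b$ with $\delta_Z(ab)=\delta_Z(a)+\delta_Z(b)$ belongs to every $\omega\in\Omega$. Such a set contains a large subgroup. □

## 5. Factoring the Defect

This section concerns subgroups which are tidy, or nearly so, for one automorphism $\alpha$. For $W$ and $W'$ tidy for $\alpha$, define the pseudometrics
$$d_\pm(W,W')=d(W\cap C_\pm,W'\cap C_\pm),\qquad d_0(W,W')=d(W_0,W'_0).$$

**Lemma 5.1.** *For $W$ and $W'$ tidy for $\alpha$,*
$$d(W_\pm,W'_\pm)=d_\pm(W,W')+d_0(W,W'),\qquad d(W,W')=(d_++d_0+d_-)(W,W').$$

**Proof.** Since $W\cap W'$ is tidy, it suffices to compare $W$ with a tidy subgroup $X\le W$.

By **F3**, $P=(W\cap C_+)X_0$ is a group between $X_+$ and $W_+$, with $[P:X_+]=[W\cap C_+:X\cap C_+]$ and $W_+=W_0P$. An element of $W_0\cap C_+$ has a relatively compact orbit which enters $X$, and so lies in $X_0$ by **F2**. Hence $W_0\cap P=X_0$ and $[W_+:P]=[W_0:X_0]$. This proves the first formula, the other sign being similar.

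By **T1**, $W_+\times W_-$ acts transitively on $W$ by left and right multiplication. The map $(u,v)\mapsto uv^{-1}$ therefore carries normalised Haar measure on $W_+\times W_-$ to that on $W$. The preimage of $X=X_+X_-$ is the union of the cosets $(X_+\times X_-)(w,w)$ with $w\in W_0$, and there are $[W_0:X_0]$ of them. Thus
$$[W:X]=[W_+:X_+][W_-:X_-]/[W_0:X_0],$$
which gives the second formula. □

Now let $\alpha\in\mathfrak H$ represent $a\in A$. For $W\in\mathcal X_a$ and $\beta\in\mathfrak H$ we have $(\beta W)_\pm=\beta(W_\pm)$, because $A$ is abelian. By Lemma 5.1 the three pseudometrics on $\mathcal X_a$ are then $A$-invariant. For $*\in\{+,0,-\}$ put
$$\delta^*_W(b)=d_*(bW,W)-\lim_{n\to\infty}\tfrac1nd_*(b^nW,W).$$
These functions are non-negative and their sum is $\delta_W$, by (3). The value $\delta^*_W(b)$ is unchanged if $W$ is replaced by a member of $\mathcal X_a$ at $d_*$-distance zero from it. It is also unchanged if $b$ is multiplied by an element $g$ with $d_*(gW,W)=0$. In particular,

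$$\delta^0_W(a^nb)=\delta^0_W(b)\qquad(n\in\mathbf Z). \tag{7}$$

**Lemma 5.2.** *Let $a,b\in A$ and $W\in\mathcal X_a$.*

(i). *If $W\in\mathcal X_b$ and $\|a^nb\|=\|a^n\|+\|b\|$ for all $n\in\mathbf Z$, then $\delta_W(abg)\le\delta_W(ag)+\delta_W(bg)$ for all $g\in A$.*

(ii). *If there is $T\in\mathcal X_a$ such that $W\cap a^nT\in\mathcal X_b$ for all $n\in\mathbf Z$, then $\delta_W(b)\le\delta_W(a^nb)$ for all $n\in\mathbf Z$.*

**Proof.** (i) We have $d(a^nW,W)+d(W,bW)=\|a^{-n}b\|\le d(a^nW,bW)$. By (2), $a^nW\cap bW\le W$ for all $n$. Each element of $C_\pm$ lies in some $a^nW$, so $bW\cap C_\pm\le W$. The same argument applied to $bW$ and $b^{-1}$ gives $W\cap C_\pm\le bW$. Hence $d_\pm(bW,W)=0$ and $\delta^\pm_W(abg)=\delta^\pm_W(ag)$. Also $\delta^0_W(abg)=\delta^0_W(bg)$ by (7). Adding these proves (i).

(ii) The groups $a^nT\cap C_+$ increase with $n$ and have union $C_+$. Since $W\cap T\cap C_+$ has finite index in $W\cap C_+$, there is $n$ with $W\cap C_+\le a^nT$. The group $X=W\cap a^nT$ is tidy for $a$ and $b$, and $d_+(X,W)=0$. Therefore $\delta^+_W(b)=\delta^+_X(b)=0$. Similarly $\delta^-_W(b)=0$, and (7) completes the proof. □

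A subgroup with small defect need not be tidy, but it has two properties which can stand in for tidiness. They are useful because they are preserved by intersections.

**Lemma 5.3.** *Let $\alpha\in\mathrm{Aut}(G)$ and $V\in\mathcal B(G)$, and suppose that $\epsilon:=\sup_{n\in\mathbf Z}\delta_V(\alpha^n)<\log2$. Then:*

(i). *for each $Y\in\mathcal B(G)$, we have $V\cap\alpha^nY\le\alpha V$ for all large $n$; and*

(ii). *$V\cap T$ is tidy for $\alpha$ whenever $T$ is.*

**Proof.** (i) The sequence $f(n)=d(\alpha^nY,V)-n\|\alpha\|$, $n\ge0$, is bounded. The triangle inequality gives $f(n+k)\le f(n)+\epsilon$ for $k\ge0$, so $\limsup f\le\inf f+\epsilon$. Hence
$$d(\alpha^nY,\alpha V)+d(\alpha V,V)-d(\alpha^nY,V)=f(n-1)-f(n)+\delta_V(\alpha)$$
is less than $2\log2$ for large $n$. Now apply (2).

(ii) Part (i), applied to $\alpha^{\pm1}$ with $Y=T$, shows that $V\cap\mathrm{nub}(\alpha)$ is $\alpha$-invariant. By **F4**, $V$ contains $\mathrm{nub}(\alpha)$, and it suffices to verify **T1** for $V\cap T$.

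Let $x\in V\cap T$ and $n\ge0$. Put $P_n=V\cap\alpha^nV$ and $Q_n=V\cap\alpha^{-n}V$. Since $x\in T$, **F1** gives
$$d(\alpha^nV,\iota_x\alpha^{-n}V)\ge\|\alpha^{-n}\iota_x\alpha^{-n}\|=\|\iota_x\alpha^{-2n}\|=2n\|\alpha\|.$$
Since $x\in V$, both $\alpha^nV$ and $\iota_x\alpha^{-n}V$ are within $n\|\alpha\|+\epsilon$ of $V$. Equation (2) now shows that
$$m(P_nxQ_n)\ge e^{-\epsilon}m(V)>\tfrac12m(V).$$
The same holds with the identity in place of $x$. The two double cosets must coincide, so $x\in P_nQ_n$. Iterating (i) shows that, for each $k$ and all large $n$, we have $P_n\le\bigcap_{j=0}^k\alpha^jV$ and $Q_n\le\bigcap_{j=0}^k\alpha^{-j}V$. By compactness, $x\in V_+V_-$.

By **F4**, some $\bigcap_{j=0}^k\alpha^{-j}V$ is tidy. Applying **F3** to it gives $V_-=V_0(V_-\cap C_-)$. We may therefore write $x=v_+v_-$ with $v_+\in V_+$ and $v_-\in V_-\cap C_-$. Write also $x=t_+t_-$ with $t_\pm\in T_\pm$, and put
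$$l=t_+^{-1}v_+=t_-v_-^{-1}.$$
The first expression shows that $l$ has relatively compact backward orbit. The second shows that $\alpha^n(l)\in T$ for large $n$. By **F2**, $l\in T_+$. Hence $v_+\in T_+$ and $v_-\in T\cap C_-\le T_-$. Thus $v_\pm\in(V\cap T)_\pm$, as required. □

## 6. Common Tidy Subgroups

The next result passes from a small defect on a large subgroup to an arbitrarily small defect on all of $A$. Its first step adapts the tidying procedure of [12, §3]. The compact group $K$ used there is the nub of a flat group in the sense of [7].

**Proposition 6.1.** *Let $Z\in\mathcal X$ and let $B$ be a large subgroup with $\sup_B\delta_Z<\log2$. Then there is $V\in\mathcal X$ such that, for each $h\in B$, some $W\in\mathcal X$ satisfies*

$$c(W)\le\Big(\sup_B\delta_V\Big)-\delta_V(h). \tag{8}$$

Note that $\sup_B\delta_V$ is finite by Lemma 2.1.

**Proof.** Choose a finitely generated $F\le A$ with $A=FB$. By Lemma 3.3 there is a large $B'\le B$ with $\|ab\|=\|a\|+\|b\|$ for $a\in F$ and $b\in B'$. Choose a finitely generated $F'\le B$ with $B=F'B'$. Put $E=FF'$, and let $K$ be the intersection of all members of $\mathcal X_E$. Then $K$ is compact and $\mathfrak H$-invariant, and it contains the nub of each automorphism representing an element of $E$.

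**Step 1:** *construct $V$.* Let $\mathcal Y$ be the set of $W\in\mathcal X$ which contain $K$ and satisfy, for every $b\in B$:

(a) if $K\le Y\in\mathcal X$, then $W\cap b^nY\le bW$ for all large $n$; and

(b) $W\cap T\in\mathcal X_b$ for every $T\in\mathcal X_{E\cup\{b\}}$.

This set is $A$-invariant and closed under finite intersections.

The map $J=J_K$ in **F5** preserves inclusions and commutes with $\mathfrak H$. For a compact open subgroup $Y\ge K$ we have $ZK\cap Y=(Z\cap Y)K$, and hence $J(Z)\cap Y=J(Z\cap Y)$. For $b$ and $Y$ as in (a), Lemma 5.3(i) therefore gives
$$J(Z)\cap b^nY=J(Z\cap b^nY)\le J(bZ)=bJ(Z)$$
for large $n$. For $T$ as in (b), the group $J(Z)\cap T=J(Z\cap T)$ is tidy for $b$ by Lemma 5.3(ii) and **F5**. Thus $J(Z)\in\mathcal Y$.

Take $\rho_j$ as in (4). The group $E$ is covered by the finitely many monoids $\{a\in E:\varepsilon_j\rho_j(a)\ge0\text{ for all }j\}$, where $\varepsilon_j=\pm1$. Each is finitely generated, by Gordan's lemma. On each of them $\|\cdot\|$ is additive, so every $\delta_W$ is subadditive. Consequently $\mathcal X_S=\mathcal X_E$ for some finite $S\subseteq E$.

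Starting with $J(Z)$, apply **F4** for each element of $S$ in turn. Each application takes a finite intersection of translates, and so preserves membership of $\mathcal Y$ and any tidiness already achieved. The result is a group $V\in\mathcal Y\cap\mathcal X_E$.

**Step 2:** *show that $c(W)=\sup_B\delta_W$ for every $W\in\mathcal Y\cap\mathcal X_E$.* Write an element of $A$ as $abg$, with $a\in F$, $b\in B'$ and $g\in F'$. Choose $T\in\mathcal X_{\langle E,b\rangle}$. Each $W\cap a^nT$ is tidy for $E$ and, by (b), for $b$ and $bg$. By Lemma 5.2(i) it is tidy for $abg$. Lemma 5.2(ii), with $abg$ in place of $b$, then gives $\delta_W(abg)\le\delta_W(bg)$, where $bg\in B$.

**Step 3:** *remove the defect at $h$.* By (b), $V$ contains a subgroup tidy for $h$. Put $V^{(j)}=\bigcap_{i=0}^jh^iV$. By **F4** there is $k\ge1$ such that $W:=V^{(k)}$ is tidy for $h$. Also $W\in\mathcal Y\cap\mathcal X_E$. Since $V^{(j+1)}=V^{(j)}\cap hV^{(j)}$,

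$$\log\big([V:W][h^kV:W]\big)=\sum_{j=0}^{k-1}d(hV^{(j)},V^{(j)})\ge k\|h\|+\delta_V(h). \tag{9}$$

Let $b\in B$. Iterate (a) for $h$ with $Y=bV$, and for $h^{-1}$ with $Y=b^{-1}V$. This shows that, for large $n$, the group $V\cap h^nbV$ lies in $h^jV$ and in $h^{n-j}bV$ for $0\le j\le k$. Therefore
$$V\cap h^nbV=W\cap h^{n-k}bW.$$
It follows that $d(h^nbV,V)-d(h^{n-k}bW,W)$ equals the left side of (9). Since $\|h^nb\|\le\|h^{n-k}b\|+k\|h\|$, we obtain
$$\delta_V(h^nb)\ge\delta_W(h^{n-k}b)+\delta_V(h).$$
Property (b) for $W$ allows Lemma 5.2(ii) to be applied with $a=h$ and any $T\in\mathcal X_{\langle E,h,b\rangle}$. It gives $\delta_W(h^{n-k}b)\ge\delta_W(b)$. Hence $\delta_W(b)\le\sup_B\delta_V-\delta_V(h)$ for every $b\in B$, and Step 2 yields (8). □

From now on $\mathfrak H$ is an arbitrary subgroup of $\mathrm{Aut}(G)$ and $U$ is any compact open subgroup.

**Theorem 6.2.** *If $q_U$ is bounded on $\mathfrak H$, then for each $\epsilon>0$ there is $W\in\mathcal B(G)$ such that*
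$$[\alpha W:\alpha W\cap W]\le(1+\epsilon)\,s(\alpha)\qquad\text{for all }\alpha\in\mathfrak H.$$
*In other words,* (1) *holds.*

**Proof.** By Proposition 3.1 we may take $\mathfrak D=[\mathfrak H,\mathfrak H]$. Let $Z$ be as in Proposition 4.1, choose $a$ with $\delta_Z(a)>c(Z)-\log2$, and let $B$ be the corresponding large subgroup. Then $\sup_B\delta_Z\le c(Z)-\delta_Z(a)<\log2$. Proposition 6.1 applies, and $h$ may be chosen to make the right side of (8) as small as we please. □

**Theorem 6.3.** *The following are equivalent.*

(i). *$\mathfrak H$ is flat.*

(ii). *There is $R$ such that each $\alpha\in\mathfrak H$ has a tidy subgroup within distance $R$ of $U$.*

(iii). *There is a positive integer $N$ such that $[\alpha U:\alpha U\cap U]$ divides $Ns(\alpha)$ for all $\alpha\in\mathfrak H$.*

(iv). *There is no infinite sequence in $\mathfrak H$ along which $q_U$ strictly increases.*

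(v). *Every countable subgroup of $\mathfrak H$ is flat.*

(vi). *$\mathfrak H$ is generated by a flat subgroup, a finite set, and a bounded subgroup containing $[\mathfrak H,\mathfrak H]$.*

**Proof.** Clearly (i) implies (ii). If (ii) holds, then $q_U(\mathfrak H)$ is finite by Lemma 2.1, and (iii) holds with $N$ a common multiple of the numerators of its elements. If (iii) holds, then $q_U(\mathfrak H)\subseteq\{N/k:1\le k\le N\}$, which gives (iv). Next, (i) implies (v), and (v) implies (iv) because a sequence generates a countable subgroup.

Assume (iv). Then $q_U$ is bounded, so $B$ and $V$ satisfying (8) may be found as in the proof of Theorem 6.2. Suppose that $\delta_V$ does not attain its supremum on $B$. Then $q_V$ strictly increases along some sequence. By Lemma 2.1, $q_V/q_U$ is constant on a subsequence, contradicting (iv). The supremum is therefore attained, at $h$ say, and (8) gives $W$ with $c(W)=0$. This proves (i).

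That (i) implies (vi) follows from Proposition 3.1. Conversely, let $\mathfrak K$ be the flat subgroup and $\mathfrak D$ the bounded subgroup in (vi), and adopt Notation 3.2. For every $V\in\mathcal X$, the function $q_V$ is constant on cosets of $\mathfrak D$. By Lemma 2.1 it takes finitely many values on $\mathfrak K$, and hence on $\mathfrak{KD}$. Since (iv) implies (i), there is a subgroup $Z$ tidy for $\mathfrak{KD}$, and necessarily $Z\in\mathcal X$. Apply Proposition 6.1 to $Z$ and the large subgroup $B=\mathfrak{KD}/\mathfrak D$. The supremum in (8) is over a finite set of values, so again some $W$ has $c(W)=0$. □

When the flat subgroup in (vi) is trivial, that condition reduces to the criterion of [12] and [9] for automorphisms commuting modulo a bounded group. The nilpotent case extends in the same way.

**Corollary 6.4.** *Let $\mathfrak K$ be a flat normal subgroup of $\mathfrak H$, of any rank, such that $\mathfrak H/\mathfrak K$ is finitely generated and nilpotent. Then $\mathfrak H$ is flat if and only if $s([\alpha,\kappa])=1$ for all $\alpha\in\mathfrak H$ and $\kappa\in\mathfrak K$.*

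**Proof.** Necessity follows from Proposition 3.1. For sufficiency, let $\mathfrak N=\{\kappa\in\mathfrak K:\|\kappa\|=0\}$. This is the stabiliser in $\mathfrak K$ of a subgroup tidy for $\mathfrak K$, and it is normal in $\mathfrak H$. The hypothesis makes $\mathfrak K/\mathfrak N$ central in $\mathfrak H/\mathfrak N$, which is therefore nilpotent.

Choose $\mathfrak F\ge\mathfrak N$ with $\mathfrak F/\mathfrak N$ finitely generated and $\mathfrak H=\mathfrak{FK}$. By **F7** there is a subgroup tidy for $\mathfrak F$, and it is invariant under $[\mathfrak F,\mathfrak F]\mathfrak N$. This bounded group contains $[\mathfrak H,\mathfrak H]$, so Theorem 6.3(vi) holds. □

The next corollary applies, for instance, when $G$ is abelian or is a Lie group over a non-archimedean local field.

**Corollary 6.5.** *If $G$ has a pronilpotent compact open subgroup, then $\mathfrak H$ is flat if and only if $q_U$ is bounded on $\mathfrak H$.*

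**Proof.** By Lemma 2.1 we may take $U$ pronilpotent. By Theorem 6.3(iv), it suffices to show that each $q_U(\alpha)$ is an integer.

An open subgroup $Q$ of a pronilpotent group $P$ is subnormal, so $[X:X\cap Q]$ divides $[P:Q]$ for every $X\le P$. Hence $[\alpha^nU:\bigcap_{j=0}^n\alpha^jU]$ divides $[\alpha U:\alpha U\cap U]^n$. It follows that $q_U(\alpha)^n$ is an integer multiple of $q_U(\alpha^n)$. The latter takes finitely many values, by Lemma 2.1. Thus the powers of $q_U(\alpha)$ have bounded denominators, and $q_U(\alpha)$ is an integer. □

For general $G$, divisibility in Theorem 6.3(iii) cannot be replaced by an inequality, and $\epsilon$ cannot be taken to be $0$ in Theorem 6.2.

**Example 6.6.** Let $\mathcal P$ be an infinite set of primes with $\sum_{p\in\mathcal P}1/p<\infty$. Let $G$ be the restricted product of the groups $SL(2,\mathbf Q_p)$, $p\in\mathcal P$, with compact open subgroup $U=\prod SL(2,\mathbf Z_p)$. Let $\alpha_p$ be conjugation by $\mathrm{diag}(p,p^{-1})$ in the $p$-th coordinate, and let $\mathfrak H$ be the abelian group generated by the $\alpha_p$.

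The group $SL(2,\mathbf Z_p)$ is transitive on each sphere about its fixed vertex in the Bruhat–Tits tree. Hence $[\alpha_p^nU:\alpha_p^nU\cap U]=(p+1)p^{2|n|-1}$ for $n\ne0$. For $\alpha=\prod\alpha_p^{n_p}$, equation (3) now gives
$$s(\alpha)=\prod_pp^{2|n_p|},\qquad q_U(\alpha)=\prod_{n_p\ne0}\Big(1+\frac1p\Big).$$
The defect is bounded, but Theorem 6.3(iv) fails. So $\mathfrak H$ is not flat.

The group $G$ here is not compactly generated. We do not know whether bounded defect implies flatness for all compactly generated $G$.

Theorem 6.3(vi) cannot be extended to two flat subgroups, even if they commute. The next example adapts [12, Example 3.5].

**Example 6.7.** On $\mathbf Q_p^2$ put $\alpha(x,y)=(px,py)$ and $\beta(x,y)=(py,px)$. These commute, and both map $O=\mathbf Z_p\times p\mathbf Z_p$ into itself. The involution $\alpha^{-1}\beta$ has defect $p$ at $O$.

Let $G$ be the restricted product of countably many copies of $\mathbf Q_p^2$, with $U=\prod O$. Let $\alpha_j$ and $\beta_j$ act in the $j$-th coordinate. By (3), $U$ is tidy for $\langle\alpha_j:j\ge1\rangle$ and for $\langle\beta_j:j\ge1\rangle$. However, the defect of $U$ at $\prod_{j\le n}\alpha_j^{-1}\beta_j$ is $p^n$. The abelian group generated by these two flat groups is therefore not flat.

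When the scale is identically $1$, the distance from $U$ to an invariant subgroup can be bounded in terms of the constant $R$ in Theorem 6.3(ii), see [4]. There is no such bound for tidy subgroups, even in rank two.

**Example 6.8.** Let $G=\mathbf F_2((t))^n$, where $n\ge2$. Let $(x,y)\in\mathbf Z^2$ multiply the $j$-th coordinate by $t^{\rho_j(x,y)}$, where $\rho_j(x,y)=jx+(j^2+1)y$. Put $O=\mathbf F_2t^{-1}+t\mathbf F_2[[t]]$ and $U=O^n$.

The groups $t^kO$ and $O$ are nested unless $k=\pm1$, and for each $(x,y)$ at most four of the $\rho_j(x,y)$ equal $\pm1$. Replacing $O$ by $t\mathbf F_2[[t]]$ in those coordinates gives a subgroup tidy for $(x,y)$. So Theorem 6.3(ii) holds with $R=4\log2$.

Let $V$ be tidy for $\mathbf Z^2$. If no $\rho_j$ vanishes at $a$, then **T1** shows that $V$ is mapped into itself by the projection onto the coordinates with $\rho_j(a)>0$. No two $\rho_j$ are proportional, so these projections separate the coordinates and $V$ is a product $\prod_jO_j$. Each $\rho_j$ is surjective, so $tO_j\le O_j$ by **F2**. Thus $O_j\ne O$ for every $j$, and $d(U,V)\ge n\log2$.
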